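\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\mathfrak{f}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Inconsistent scattering diagrams in dimension three]
{Inconsistent scattering diagrams in dimension three, and unavoidable discs of negative Maslov index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

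\begin{abstract}
Auroux found a log Calabi-Yau 4-fold whose SYZ wall-crossing transformations violate the cocycle condition, because some torus fibers bound holomorphic discs of Maslov index $-2$. We show that this can happen in complex dimension $n$ if and only if $n\geq 3$. Our 3-dimensional example is the moment map fibration of a smooth projective toric variety, with a generic small deformation of its complex structure; we compute all of its superpotentials and gluing maps. We also show that, for generic almost-complex structures, the sharp lower bound on the Maslov index of a simple disc is $4-2n$. Finally, in each dimension $n\geq 4$ we construct a special Lagrangian fibration in which discs of negative Maslov index occur for every tame almost-complex structure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wall-crossing when the anticanonical divisor is not nef}

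Let $X$ be a compact K\"ahler manifold of complex dimension $n$, and $D$ a reduced normal crossings anticanonical divisor. By an \emph{SYZ fibration} we mean a Lagrangian torus fibration $\pi:X\setminus D\to B$, possibly with singular fibers, whose smooth fibers $F_b$ have vanishing Maslov class in $X\setminus D$. The mirror of $(X,D)$ is assembled from charts which parametrize local systems on the fibers. Discs of Maslov index 2 define a superpotential on each chart, and discs of index 0 define wall-crossing transformations between the charts \cite{Au07,AAK}. If the fibers are unobstructed and bound no stable discs of negative index, these transformations satisfy the cocycle condition, and the mirror is a Landau-Ginzburg model \cite{Tu,Yuan}.

Auroux \cite[Theorem 1.1]{Au23} showed that this conclusion can fail when $D$ is not nef. His example is a blowup of $\C^2\times K_{\CP^1}$, or a projective compactification of it. An arbitrarily small deformation of the complex structure regularizes the moduli spaces of discs and divides $B$ into four chambers. The chambers meet along a locus of fibers which bound discs of index $-2$, and the composite of the wall-crossing transformations around this locus is not the identity. The scattering diagram is then called \emph{inconsistent} (Definition \ref{def:consistent}).

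We know of no example in lower dimension. Recent constructions of SYZ mirrors either exclude discs of negative index by hypothesis \cite{YY} or take place in a Calabi-Yau manifold \cite{Groman}. Auroux's theorem thus raises three questions. In which dimensions can a scattering diagram be inconsistent? How negative can the Maslov index be? Can discs of negative index always be removed by a better choice of almost-complex structure? We answer all three.

\subsection{A toric 3-fold with an inconsistent scattering diagram}

Let $X$ be the bundle of lines $\PP(\O\oplus\O(-2)\oplus\O(-3))$ over $\CP^1$, with any toric K\"ahler form. Let $D$ be the toric boundary and $\pi$ the moment map. The homogeneous coordinates $x_0,\dots,x_4$ of $X$ have bidegrees
$$(1,1),\quad(1,0),\quad(1,0),\quad(-1,1),\quad(-2,1).$$
Let $\beta_i$ be the class of the basic disc which meets $\{x_i=0\}$, and $z_i=z^{\beta_i}$ its Floer-theoretic weight. If $a$ is the area of a line in a fiber of $X\to\CP^1$, and $a'$ that of the section $\{x_3=x_4=0\}$, then
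\begin{equation}\label{eq:relations}
z_0z_3z_4=T^a,\qquad z_1z_2=T^{a'}z_3^2z_4^3.
\end{equation}
The class $\alpha=\beta_1+\beta_2-\beta_3-2\beta_4$ has Maslov index $-2$, and its weight is
$$\nu=z_1z_2z_3^{-1}z_4^{-2}=T^{a+a'}z_0^{-1}.$$

The deformations of $X$ are parametrized by $\eta\in H^1(X,TX)=\C^3$ (see \S\ref{ss:setup}). Fix $c=(c_0,c_1,c_2)\in(\C^*)^3$. Let $J_\epsilon$ be the complex structure with parameter $\eta=\epsilon c$, transported to $X$ by any smooth trivialization of the family. The ratios of
$$\rho_0=|x_3/c_0|,\qquad \rho_1=|x_1x_4/c_1|,\qquad \rho_2=|x_2x_4/c_2|$$
are functions on $B$. They define a curve $\Gamma=\{\rho_0=\rho_1=\rho_2\}$ and four chambers arranged cyclically around it:
\begin{align*}
P_1&=\{\rho_1<\min(\rho_0,\rho_2)\},& P_2&=\{\rho_2<\min(\rho_0,\rho_1)\},\\
P_3&=\{\rho_0<\rho_2<\rho_1\},& P_4&=\{\rho_0<\rho_1<\rho_2\}.
\end{align*}

\begin{theorem}\label{thm:main}
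On any compact subset of $B\setminus\Gamma$, for all sufficiently small $\epsilon\neq0$, the fibers bound no $J_\epsilon$-holomorphic stable discs of negative Maslov index. On any compact subset of a chamber they bound none of index zero either. With $W_0=z_0+\dots+z_4$, the superpotentials in the four chambers are
\begin{equation}\label{eq:W}
\begin{aligned}
W_1&=W_0+\nu(2z_3z_4+z_2z_3),& W_3&=W_0+\nu(2z_3z_4+z_1z_4+z_1z_2),\\
W_2&=W_0+\nu(2z_3z_4+z_1z_3),& W_4&=W_0+\nu(2z_3z_4+z_2z_4+z_1z_2).
\end{aligned}
\end{equation}
Set $g_i=1+\nu z_i$. The wall-crossing transformations satisfy $\varphi_{ij}^*W_i=W_j$, preserve $z_0$ and $\nu$, and act by
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi_{12}^*(z_1,z_2,z_3,z_4)&=(z_1g_3,\ z_2/g_3,\ z_3,\ z_4),\\
\varphi_{23}^*(z_1,z_2,z_3,z_4)&=(z_1,\ z_2g_1,\ z_3/g_1,\ z_4g_1),\\
\varphi_{34}^*(z_1,z_2,z_3,z_4)&=(z_1/g_4,\ z_2g_4,\ z_3,\ z_4),\\
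\varphi_{41}^*(z_1,z_2,z_3,z_4)&=(z_1/g_2,\ z_2,\ z_3g_2,\ z_4/g_2).
\end{aligned}
\end{equation}
The scattering diagram is inconsistent: $\Phi=\varphi_{12}\circ\varphi_{23}\circ\varphi_{34}\circ\varphi_{41}$ satisfies
\begin{equation}\label{eq:monodromy}
\Phi^*z_3=z_3\,\frac{(1+\nu z_2)(1+\nu z_2+\nu z_4)}{1+\nu z_1+\nu z_2+\nu z_4}\neq z_3.
\end{equation}
\end{theorem}

The statements about discs and superpotentials are understood with $\epsilon$ chosen after the compact set. The proof is in Section \ref{s:3d}. Its main ingredient is a list of sections of line bundles on $X$ which extend to the deformation. Positivity of intersections with their zero sets constrains discs of all areas at once.

\begin{remark}
Use $(z_0,z_1,z_3)$ as coordinates. To first order in the monomials $\nu z_i$, the map $\Phi$ is the flow of the contraction of $dW_0$ with the bivector $\nu\,\partial_{\log z_3}\wedge\partial_{\log z_1}$. This is the shape which \cite[\S1.3]{Au23} predicts for the contribution of a family of discs of class $\alpha$. We exhibit such discs in \S\ref{ss:sharp}.
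\end{remark}

\begin{remark}\label{rmk:dependence}
As in \cite[Proposition 2.8]{Au23}, we regularize by an arbitrarily small integrable deformation. There is one difference. Auroux's basic discs of index $-2$ are regular before the deformation, whereas our curve $\Gamma$ depends on the generic direction $c$. Such dependence is to be expected for a toric variety, since the torus-equivariant abstract perturbations of \cite{FOOOtoric} produce no walls. For surfaces it was studied by Jing \cite{Jing}, following Auroux's treatment of $\FF_2$ and $\FF_3$ in \cite[\S3.2]{Au09}. Both also use intersection numbers to exclude discs, and $W_1-z_3$ has the same form as Auroux's superpotential for $\FF_3$. The picture of walls issuing from $\Gamma$ resembles the effect of a point constraint on a toric surface \cite{Gross,HLZ}.
\end{remark}

\subsection{The range of dimensions and Maslov indices}

\begin{theorem}\label{thm:range}
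$(1)$ There are SYZ fibrations with inconsistent scattering diagram in every complex dimension $n\geq3$. For $n\leq2$ the scattering diagram is consistent, for every SYZ fibration and every tame almost-complex structure.

$(2)$ For a residual set of tame almost-complex structures, every simple disc with boundary on a smooth fiber has Maslov index at least $4-2n$. For each $n\geq3$ there is a projective toric $n$-fold on which this bound is attained by all $J$ in an open set, whose closure contains the toric complex structure.
\end{theorem}

The restrictions in this theorem come from a standard dimension count. The new content is that they are sharp.

\subsection{Discs which no almost-complex structure removes}

The results above, like those of \cite{Au23}, concern structures close to a given complex structure. The next one has no such restriction.

\begin{theorem}\label{thm:allJ}
For each $n\geq4$ there exist a projective log Calabi-Yau pair $(X,D)$ of dimension $n$, a K\"ahler form $\omega$, a special Lagrangian SYZ fibration, and a $2$-torus $K\subset B$ of regular values, with the following property. For \emph{every} $\omega$-tame almost-complex structure $J$ on $X$, some fiber over $K$ bounds a $J$-holomorphic stable disc of negative Maslov index and area at most $4$.
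\end{theorem}

Thus the semipositivity hypothesis in the family Floer construction of \cite{Yuan} cannot always be achieved by a choice of $J$. The example adapts the local model of \cite{Au23}: we blow up along the two divisors adjacent to a $(-2)$-curve. We place four copies of this model over an abelian surface, so that the discs of index $-2$ sweep out a nonzero homology class. We then choose the areas so that other discs cannot cancel this class.

Theorem \ref{thm:allJ} concerns the existence of discs. We do not know an example whose scattering diagram is inconsistent for every $J$, nor whether Theorem \ref{thm:allJ} holds for $n=3$. We also do not address the master equation of \cite[Conjecture 1.4]{Au23}.

\section{A 3-dimensional example}\label{s:3d}

\subsection{The geometric setup}\label{ss:setup}

Let $Q=\bigl((\C^2\setminus0)\times(\C^6\setminus0)\bigr)/(\C^*)^2$. The coordinates $x_1,x_2$ on the first factor have bidegree $(1,0)$. On the second factor, $x_0$ has bidegree $(1,1)$ and $u_1,u_2,v_1,v_2,v_3$ have bidegree $(0,1)$. For $\eta=(\eta_0,\eta_1,\eta_2)\in\C^3$, define $X_\eta\subset Q$ by
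\begin{equation}\label{eq:family}
x_2u_1-x_1u_2=\eta_0x_0,\quad x_2v_1-x_1v_2=\eta_1x_0,\quad x_2v_2-x_1v_3=\eta_2x_0.
\end{equation}
Over each point $[x_1:x_2]$ these are three independent linear equations. So the $X_\eta$ form a smooth family of $\CP^2$-bundles over $\CP^1$, and adjunction gives $-K_{X_\eta}=\O(0,3)$. We identify $X_0$ with $X$ by
$$u_i=x_ix_3,\qquad (v_1,v_2,v_3)=(x_1^2,\,x_1x_2,\,x_2^2)\,x_4.$$
Setting $x_0=x_1=1$ and $\xi=x_2$, we get $u_2=\xi u_1-\eta_0$ and $v_3=\xi^2v_1-\eta_1\xi-\eta_2$. Thus $\eta$ is a \v Cech class in $H^1(\CP^1,\O(-2)\oplus\O(-3))=H^1(X,TX)$.

Rescaling the $x_i$ acts transitively on $c\in(\C^*)^3$. It preserves the ratios of the $\rho_i$ and the set of toric K\"ahler forms. We therefore assume $c=(1,1,1)$. Then $\rho_i=|Y_i|$, where
$$Y_0=x_3,\qquad Y_1=x_1x_4,\qquad Y_2=x_2x_4.$$
The exchange $x_1\leftrightarrow x_2$, $u_1\leftrightarrow u_2$, $v_1\leftrightarrow v_3$, $\epsilon\mapsto-\epsilon$ is a symmetry of the family. It swaps $P_1$ with $P_2$ and $P_3$ with $P_4$.

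The monomials $Y_i$ do not extend to the deformation, but certain combinations do. If $\lambda\cdot\eta=0$, then by \eqref{eq:family}
\begin{equation}\label{eq:Ylambda}
\frac{\lambda_0u_1+\lambda_1v_1+\lambda_2v_2}{x_1}=\frac{\lambda_0u_2+\lambda_1v_2+\lambda_2v_3}{x_2}
\end{equation}
is a regular section of $\O(-1,1)$, equal to $\sum\lambda_iY_i$ on $X$. In particular $Y_i-Y_j$ extends to a section $Y_{ij}$ over the family $\{X_{\epsilon c}\}$. The section
$$G=(u_1-u_2)\,Y_{02}+u_2\,Y_{12}$$
of $\O(-1,2)$ then restricts on $X$ to $(x_1-x_2)\,x_3^2$.

\subsection{Discs and spheres}

Write a class in $H_2(X,F_b)$ as $\sum n_i\beta_i$, or as $(n_0,\dots,n_4)$. Its Maslov index is $\mu=2\sum n_i$. Its intersection numbers with the divisors of $Y_0,Y_1,Y_2$ are
$$k_0=n_3,\qquad k_1=n_1+n_4,\qquad k_2=n_2+n_4.$$

\begin{lemma}\label{l:spheres}
Let $\eta\neq0$, and let $C\subset X_\eta$ be an irreducible curve. Then $c_1(X_\eta)\cdot C$ is a non-negative multiple of $3$. If it is zero, then every section of $\O(-1,1)$ or $\O(-1,2)$ vanishes on $C$.
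\end{lemma}

\begin{proof}
By \eqref{eq:family}, a common zero of the $u_i$ and $v_j$ would also be a zero of $x_0$. So $\O(0,1)$ is base point free. It is ample on the fibers of $X_\eta\to\CP^1$. Hence, if it has degree zero on $C$, then $\O(1,0)$ has positive degree on $C$, and $\O(-1,1)$ and $\O(-1,2)$ have negative degree.
\end{proof}

\begin{lemma}\label{l:ineq}
Let $K\subset B$ be compact and $\epsilon\neq0$ sufficiently small. Let $u:D^2\to X$ be a $J_\epsilon$-holomorphic disc of class $\sum n_i\beta_i$, with boundary on a fiber over $K$. Then:
\begin{enumerate}
\item $n_0,n_1,n_2\geq0$, and $n_i+n_3\geq0$ and $2n_i+n_4\geq0$ for $i=1,2$.
\item If $\rho_i>\rho_j$ on $K$ for some $j$, then $k_i\geq0$.
\item If $\{i,j\}=\{1,2\}$ and $\rho_i>\rho_j$ on $K$, then $n_i+2n_3\geq0$.
\item In cases $(2)$ and $(3)$, no sphere of Chern number zero meets $\pi^{-1}(K)$. If equality holds in the inequality, no such sphere meets $u$.
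\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a holomorphic section of a line bundle over the family. Suppose that $s|_X$ is a monomial $x^m$, or the sum of $\pm x^m$ and a monomial of strictly smaller modulus over $K$. For small $\epsilon$, the section $s$ on $X_{\epsilon c}$ is homotopic to $x^m$ through smooth sections which do not vanish on $\pi^{-1}(K)$. So $s\circ u$ has exactly $\sum m_in_i$ zeroes, counted with multiplicity. This number is non-negative, and it vanishes only if $u$ avoids $\{s=0\}$.

For (1), apply this to $x_0,x_1,x_2,u_1,u_2,v_1,v_3$. For (2) apply it to $Y_{ij}$, and for (3) to $G$. Part (4) follows from Lemma \ref{l:spheres}.
\end{proof}

The complement of $\Gamma$ is covered by four open sets $U_i$, each of which is the union of two chambers and the wall between them. We attach to $U_i$ the index 0 class $\gamma_i=\alpha+\beta_i$:
\begin{align*}
U_1&=\{\rho_1>\rho_2\},&\gamma_1&=(0,2,1,-1,-2),\\
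U_2&=\{\rho_2>\rho_1\},&\gamma_2&=(0,1,2,-1,-2),\\
U_3&=\{\rho_0>\min(\rho_1,\rho_2)\},&\gamma_3&=(0,1,1,0,-2),\\
U_4&=\{\rho_0<\min(\rho_1,\rho_2)\},&\gamma_4&=(0,1,1,-1,-1).
\end{align*}
The weight of $\gamma_i$ is $\nu z_i=T^{a'}z_3z_4z_i$, so $\gamma_i$ has positive area everywhere on $B$.

\begin{proposition}\label{prop:classes}
On compact subsets of the indicated regions, for small $\epsilon\ne0$:

$(1)$ Over $U_i$, every stable disc has index $\geq0$, and those of index $0$ represent positive multiples of $\gamma_i$. Over a chamber, every stable disc has index $\geq2$.

$(2)$ Over $P_1$, a stable disc of index $2$ is smooth. Its class is some $\beta_i$, or $\beta_1+j(\beta_2-\beta_4)$ with $j\in\{1,2\}$.

$(3)$ Over $P_4$, a stable disc of index $2$ is smooth. Its class is some $\beta_i$, or one of $\beta_2+\gamma_4$, $\beta_3+\gamma_4$, $\beta_3+2\gamma_4$.
\end{proposition}

\begin{proof}
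We first treat a non-constant smooth disc, whose class is nonzero. In each formula for $\mu$ below, every summand is non-negative by Lemma \ref{l:ineq}.

Over $U_3$ we have
$$\mu/2=n_0+k_0+\tfrac12(2n_1+n_4)+\tfrac12(2n_2+n_4).$$
If $\mu=0$, the class is $n_1\gamma_3$. Over $U_2\cup U_4$, and over $U_1\cup U_4$ respectively, we have
\begin{equation}\label{eq:mu}
\mu/2=n_0+(n_1+n_3)+k_2,\qquad\quad \mu/2=n_0+(n_2+n_3)+k_1.
\end{equation}
Over $U_4$ both formulas apply, and $\mu=0$ forces the class to be $n_1\gamma_4$. Over $U_2$, $\mu=0$ gives $n_0=0$, $n_3=-n_1$ and $n_4=-n_2$. The inequalities $n_2+2n_3\geq0$ and $2n_1+n_4\geq0$ then give $n_2=2n_1$, so the class is $n_1\gamma_2$. The case of $U_1$ is symmetric. Each chamber lies in two of the $U_i$, and no two $\gamma_i$ are proportional. So $\mu\geq2$ over the chambers.

Over $P_1$ we also have
\begin{equation}\label{eq:muP1}
\mu/2=n_0+n_1+k_0+k_2.
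\end{equation}
If $n_1=0$, then $n_4\geq0$ and all $n_i$ are non-negative. This shows again that $\mu\ne0$, and that the class is some $\beta_i$ if $\mu=2$. If $\mu=2$ and $n_1=1$, then $n_0=n_3=0$ and $n_2=-n_4\leq2$. This gives the list in (2).

Over $P_4$, suppose $\mu=2$ and let $j=\min(n_1,n_2)$. The class
$$(n_0,\ n_1-j,\ n_2-j,\ n_3+j,\ n_4+j)$$
has non-negative entries by \eqref{eq:mu}, and has index 2. So it is some $\beta_i$, and our class is $\beta_i+j\gamma_4$. The inequality $n_2+2n_3\geq0$ says that $j\leq1$ if $i=2$, that $j\leq2$ if $i=3$, and that $j=0$ otherwise. This gives the list in (3).

Now consider stable discs. Spheres have non-negative Chern number, so the lower bounds on $\mu$ persist, provided that we also account for constant disc components. A stable disc of index at most 2 can only contain spheres of Chern number zero. By Lemma \ref{l:ineq}(4) these cannot be attached to a constant disc. They cannot be attached to any disc found above either, since each of them realizes equality in an applicable case of Lemma \ref{l:ineq}(2) or (3). Indeed, for the class $\beta_4$ over $P_4$ we have $n_2+2n_3=0$, and in all other cases one of the applicable $k_i$ vanishes.
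\end{proof}

\subsection{A review of wall-crossing}\label{ss:review}

We recall the facts that we need from \cite{FOOO,Fukaya,Tu,Yuan,Yuan2}; see also \cite[\S2.4]{Au23}. Give the fibers their standard spin structures. We work over a convex set $V$ of regular values which is small enough for Fukaya's trick to apply. Such a set can be chosen uniformly for all $J$ near a given tame almost-complex structure. We identify the groups $H_2(X,F_b)$ for $b\in V$.

Call a pair $(b,J)$ \emph{admissible} if $F_b$ bounds no $J$-holomorphic stable disc of negative index. The curvature of the minimal $A_\infty$-model of $F_b$ is then the sum of a superpotential $W\cdot1$ and an obstruction with values in $H^2(F_b)$. The pair is \emph{unobstructed} if the latter is identically zero. This holds if there are no stable discs of index $\leq0$. In that case $W=\sum_{\mu(\beta)=2}n_\beta z^\beta$, where $n_\beta$ is the degree of the boundary evaluation map.

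\begin{itemize}
\item[(W1)] If one pair along a path of admissible pairs is unobstructed, then all are. The path then determines a transformation
$$\varphi^*z^\gamma=z^\gamma\exp\Bigl(\sum_\beta\langle f_\beta,\partial\gamma\rangle z^\beta\Bigr),\qquad f_\beta\in H^1(F_b;\R),$$
with $\varphi^*W_{\mathrm{start}}=W_{\mathrm{end}}$. Here $\beta$ ranges over nonzero sums of classes of index 0 stable discs which occur along the path. The identity holds separately in each relative homology class.
\item[(W2)] The transformation is compatible with concatenation, and invariant under homotopies through admissible paths with fixed ends.
\item[(W3)] For each $E$ there is $E'$ such that (W1) and (W2) hold modulo terms of area greater than $E$, if admissibility is required only for discs of area at most $E'$.
\end{itemize}

\begin{definition}\label{def:consistent}
The scattering diagram of $(\pi,J)$ is \emph{inconsistent} if some loop of unobstructed admissible pairs $(b_t,J)$, with $b_t$ in a set $V$ as above, has $\varphi\neq\mathrm{id}$. Otherwise it is \emph{consistent}.
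\end{definition}

\subsection{The superpotential in the first chamber}

\begin{proposition}\label{prop:W1}
The superpotential over $P_1$ is
$$z_0+z_2+z_3+z_4+z_1(1+z_2/z_4)^2=W_1.$$
\end{proposition}

\begin{proof}
Fix a fiber $F$ over $P_1$, and move $\eta$ along the segment $\epsilon(t,1,t)$, $0\leq t\leq1$. By \eqref{eq:Ylambda} the sections $Y_0-tY_1$ and $Y_2-tY_1$ extend, and their dominant terms on $F$ are $Y_0$ and $Y_2$. So Lemma \ref{l:ineq}(1), the inequalities $k_0,k_2\geq0$, and the corresponding cases of Lemma \ref{l:ineq}(4) hold uniformly in $t$. These are all that the argument based on \eqref{eq:muP1} uses. Hence no stable discs of index $\leq0$ appear, and the $n_\beta$ are independent of $t$. The same argument applies to a path of trivializations of the family. We may therefore take $\eta=(0,\epsilon,0)$ and any convenient trivialization.

For this $\eta$ we can write $u_i=x_ix_3$, $v_2=x_1w$ and $v_3=x_2w$, where $w=x_2x_4$ when $\epsilon=0$. Then $X_\eta$ is the quotient by $(\C^*)^2$ of the hypersurface
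$$x_2v_1=R,\qquad R:=x_1^2w+\epsilon x_0,$$
with the loci $x_1=x_2=0$ and $x_0=x_3=w=v_1=0$ removed. Choose the trivialization so that $F$ is the image of a 5-torus on which $|x_0|,|x_1|,|x_2|,|x_3|,|w|$ are constants independent of $\epsilon$.

A disc with boundary on $F$ lifts to a disc with boundary on this 5-torus, uniquely up to $T^2$. Along the lift, $x_0,x_1,x_2,x_3,w$ are constant multiples of Blaschke products, of degrees $n_0,n_1,n_2,k_0,k_2$. By \eqref{eq:muP1}, a disc has index 2 exactly when one of $x_0,x_1,x_3,w$ has degree one and the other three are constant. Put a boundary marked point at $z=1$, and the zero of the non-constant coordinate at $z=0$. The image of the marked point then determines $x_0,x_1,x_3,w$. The only remaining choice is the zero set of $x_2$, which can be any subset of the zeroes of $R$. For small $\epsilon$ there are three cases.
\begin{itemize}
\item If $x_0$ or $x_3$ has degree one, $R$ has no zeroes. We get one disc, of class $\beta_0$ or $\beta_3$.
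\item If $w$ has degree one, $R$ has one simple zero. We get one disc in each of the classes $\beta_4$ and $\beta_2$.
\item If $x_1$ has degree one, $R$ has two simple zeroes. We get $\binom2j$ discs of class $\beta_1+j(\beta_2-\beta_4)$.
\end{itemize}
None of these discs meets the removed loci.

It remains to check regularity and signs. The zeroes of $R$ are simple, so $x_2$ and $v_1$ have no common zero on a lifted disc. Along the disc, the projection to $\C^4$ by $(x_0,x_1,x_3,w)$ is therefore a submersion. Its kernel is spanned by the nowhere vanishing field $x_2\partial_{x_2}-v_1\partial_{v_1}$, and on the boundary $i$ times this field rotates $x_2$. So the linearized boundary value problem, with its angular framing, is an extension of that of a coordinate disc in $\C^4$ by a trivial framed problem of rank one.

Scale the extension class to zero. Throughout this deformation the operator stays surjective, and evaluation at the marked point stays bijective modulo reparametrizations. At the end we have the problem for a coordinate disc in $\C^5$. After dividing by the trivial rank two problem coming from $(\C^*)^2$, we conclude that each disc is regular and has the sign of a basic toric disc. That sign is $+1$ \cite{ChoOh}.
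\end{proof}

\subsection{Wall-crossing: proof of Theorem \ref{thm:main}}

The claims about discs of index $\leq0$ are Proposition \ref{prop:classes}(1). Proposition \ref{prop:W1} gives $W_1$, and symmetry gives $W_2$.

Consider a path in $U_i$ joining its two chambers, and set $t=\nu z_i$. By (W1) and Proposition \ref{prop:classes}(1), its transformation has the form $z_j\mapsto z_jf_j(t)$ with $f_j\in1+t\,\R[[t]]$. It preserves \eqref{eq:relations}, so
\begin{equation}\label{eq:f}
f_0f_3f_4=1,\qquad f_1f_2=f_3^2f_4^3.
\end{equation}
The identity between the two superpotentials splits according to the cosets of $\Z\gamma_i$.

Start with the path from $P_1$ to $P_4$, for which $t=\nu z_2$. Grouped by cosets,
$$W_1=z_0+z_2+z_3(1+t)+z_1+z_4+2\nu z_3z_4.$$
By Proposition \ref{prop:classes}(3), the only monomials which can occur over $P_4$ in the cosets of $\beta_0,\beta_2,\beta_3$ are $z_0,z_2,z_3$. Hence $f_0=f_2=1$, so that $\nu$ and $t$ are preserved, and $f_3=(1+t)^{-1}$. Then \eqref{eq:f} gives $f_1=f_4=1+t$. This transformation is the inverse of $\varphi_{41}$ in \eqref{eq:phi}, and it takes $W_1$ to the stated $W_4$. By symmetry we obtain $\varphi_{23}$ and $W_3$.

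For the path from $P_1$ to $P_2$ we have $t=\nu z_3$. The cosets of $\beta_0,\beta_3,\beta_1$ give $f_0=f_3=1$ and $f_1=1+t$. For the path from $P_3$ to $P_4$ we have $t=\nu z_4$. The cosets of $\beta_0,\beta_4,\beta_2$ give $f_0=f_4=1$ and $f_2=1+t$. Together with \eqref{eq:f}, this determines $\varphi_{12}$ and $\varphi_{34}$.

Finally, write $t_i=\nu z_i$. Applying $\varphi_{12}^*,\varphi_{23}^*,\varphi_{34}^*,\varphi_{41}^*$ in turn gives
$$z_3\mapsto z_3\mapsto\frac{z_3}{1+t_1}\mapsto\frac{z_3(1+t_4)}{1+t_1+t_4}\mapsto\frac{z_3(1+t_2)(1+t_2+t_4)}{1+t_1+t_2+t_4}.$$
The monomials $t_1,t_2,t_4$ are algebraically independent, which proves \eqref{eq:monodromy}. The loop around $\Gamma$ can be taken in a set $V$ which is independent of $\epsilon$. So the diagram is inconsistent. \qed

\section{Other dimensions}

This section proves Theorem \ref{thm:range}.

\subsection{The generic bound, and surfaces}

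By the usual transversality argument for simple curves \cite{MS,Lazzarini}, there is a residual set of tame $J$ for which the following moduli spaces are manifolds of the expected dimension. Unparametrized simple discs of index $\mu$ on a varying smooth fiber form a space of dimension $n+(n-3+\mu)$. Simple spheres of Chern number $d$ form a space of dimension $2n-6+2d$. The fibers are orientable, so $\mu$ is even. Hence
\begin{equation}\label{eq:generic}
\mu\geq4-2n,\qquad d\geq3-n.
\end{equation}
This is the first claim of Theorem \ref{thm:range}(2).

\begin{proof}[Proof of Theorem \ref{thm:range}$(1)$]
Let $n\leq2$. By Lazzarini's theorem \cite{Lazzarini}, the class of a non-constant holomorphic disc is a positive integer combination of classes of simple discs with boundary on the same Lagrangian. Likewise, a non-constant sphere covers a simple one. So for generic $J'$, \eqref{eq:generic} shows that $(b,J')$ is admissible for every regular value $b$.

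Let $J$ be any tame structure, and $(b_t,J)$ a loop as in Definition \ref{def:consistent}. Fix $E$, and take $E'$ as in (W3). By Gromov compactness, for all $J'$ in a small ball around $J$, no $F_{b_t}$ bounds a $J'$-holomorphic stable disc of negative index and area at most $E'$. Choose $J'$ generic in this ball. By (W3), the transformation of $(b_t,J)$ is conjugate, modulo area greater than $E$, to that of $(b_t,J')$. The latter is the identity by (W2), since the loop contracts in $V$. As $E$ is arbitrary, $\varphi=\mathrm{id}$.

For $n\geq3$, take the product of the 3-fold of Theorem \ref{thm:main} with $(\CP^1)^{n-3}$. A stable disc which is non-constant in a factor $\CP^1$ gains at least 2 in index. So the discs of index $\leq0$ are those of the 3-fold, and each $W_i$ changes only by the addition of the superpotentials of the new factors. The coset argument shows that the transformations fix the new variables and act by \eqref{eq:phi} on the old ones.
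\end{proof}

\subsection{Discs of Maslov index $4-2n$}\label{ss:sharp}

Let $X=\PP(\O\oplus\O(-2)^{\oplus(n-2)}\oplus\O(-3))$, with toric coordinates $\xi,w_1,\dots,w_{n-2},w$. Deform the complement of the divisor at infinity by gluing two copies of $\C^n$, with coordinates
\begin{equation}\label{eq:charts}
\Bigl(\xi,\ \frac{w_j}{\xi},\ \frac{w+\epsilon\xi}{\xi^2}\Bigr)\qquad\text{and}\qquad\Bigl(\frac1\xi,\ \xi(w_j-\epsilon),\ \xi(w-\epsilon)\Bigr).
\end{equation}
The gluing is affine on the fibers, so it extends to a deformation $X_\epsilon$ of $X$. For $n=3$ this is \eqref{eq:family} with $\eta=(\epsilon,\epsilon,\epsilon)$, via $\xi=x_2/x_1$, $w_1=x_2u_1/x_0$ and $w=x_2v_2/x_0$. Trivialize the family so that $(\xi,w_j,w)$ are preserved near the fiber $|\xi|=|w_j|=|w|=1$. The next proposition completes the proof of Theorem \ref{thm:range}.

\begin{proposition}
For small $\epsilon>0$, this fiber bounds an embedded disc of index $4-2n$ in $X_\epsilon$, which is regular as a disc with boundary on a varying fiber. Hence simple discs of this index exist for all $J$ near $J_\epsilon$.
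\end{proposition}

\begin{proof}
For $s\in(0,1)$, consider
$$\xi=\frac{z(1-sz)}{z-s},\qquad w_j=w=\frac{\epsilon z}{s}.$$
We have $w+\epsilon\xi=O(z^2)$ at $z=0$, and $w_j=w=\epsilon$ at $z=s$. So by \eqref{eq:charts} this extends to an embedded holomorphic disc in $X_\epsilon$. Its boundary lies on a product torus, which is the given fiber when $s=\epsilon$.

The form $\Omega=d\log\xi\wedge\bigwedge_jd\log w_j\wedge d\log w$ has constant phase on product tori. So half the Maslov index is the number of poles minus the number of zeroes of $\Omega$ along the disc. In the first chart of \eqref{eq:charts}, $\Omega$ is regular and nonzero at the point $z=0$. In the second chart it vanishes to order $n-2$ along $1/\xi=0$. There are no other zeroes or poles on the disc, so $\mu=4-2n$.

The linearized operator with varying fiber has index $2n+\mu=4$. It suffices to show that its kernel is spanned by the three reparametrizations and the variation of $s$. These four variations move the zero and the pole of $\xi$ arbitrarily. So consider an element $\delta$ of the kernel which moves neither.

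By \eqref{eq:charts}, $\delta w_j$ and $\delta w$ vanish at $z=0$. Hence $\delta\log\xi$, $\delta\log w_j$ and $\delta\log w$ are holomorphic on the disc. Their real parts are constant on the boundary, so they are constant. The second chart shows that $\delta w_j$ and $\delta w$ vanish at $z=s$, and therefore identically. The first chart then gives $\epsilon\,\delta\xi=\delta(w+\epsilon\xi)=O(z^2)$, so $\delta\log\xi=0$ as well.
\end{proof}

\section{Discs of negative index for every almost-complex structure}

We prove Theorem \ref{thm:allJ} for $n=4$, and deduce the general case at the end.

\subsection{The geometric setup}

Let $\Sigma=\C/(\Z+i\Z)$ and $A=\Sigma\times\Sigma$, with coordinates $x_1,x_2$. Let $M$ be the blowup of $\CP^1\times\CP^1$, with coordinates $y_1,y_2$, at its four torus-fixed points. Write $L_v\subset M$ for the toric divisor with inward normal $v$. It is a $(-2)$-curve for $v=\pm e_1,\pm e_2$, and a $(-1)$-curve for $v=(\pm1,\pm1)$. Let $X$ be the blowup of $A\times M$ along the four disjoint surfaces
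\begin{gather*}
\{x_1=0\}\times L_{(1,1)},\qquad\{x_1=\tfrac12\}\times L_{(-1,-1)},\\
\{x_2=0\}\times L_{(1,-1)},\qquad\{x_2=\tfrac12\}\times L_{(-1,1)}.
\end{gather*}
Let $D$ be the proper transform of $A\times\bigcup L_v$. It is the polar divisor of $\Omega=dx_1\wedge dx_2\wedge d\log y_1\wedge d\log y_2$, and $\Omega$ has no zeroes. The torus $T^2$ of $M$ acts on $X$, as do the involutions
$$\tau_1(x,y)=(x_1+\tfrac12,\,x_2,\,y_2^{-1},\,y_1^{-1}),\qquad\tau_2(x,y)=(x_1,\,x_2+\tfrac12,\,y_2,\,y_1).$$
Let $\Delta$ be the octagon defined by $|\xi_1|,|\xi_2|\leq3$ and $|\xi_1\pm\xi_2|\leq5$.

\begin{lemma}\label{l:kahler}
There is a K\"ahler form on $X$, invariant under $T^2$, $\tau_1$ and $\tau_2$, with a moment map $\xi:X\to\Delta$ such that:
\begin{enumerate}
\item The fiber of $X\to A$ over $x$ is a union of toric surfaces. Their moment polygons are obtained by cutting $\Delta$ along $\xi_1+\xi_2=-3$ if $x_1=0$, along $\xi_1+\xi_2=3$ if $x_1=\frac12$, along $\xi_1-\xi_2=-4$ if $x_2=0$, and along $\xi_1-\xi_2=4$ if $x_2=\frac12$.
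\item The functions $\Im x_1,\Im x_2,\xi_1,\xi_2$ Poisson commute. The reduced space at $\xi=0$ is $A$, with a sum of area forms on its two factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the blowup of $\Sigma\times\CP^1$ at $(0,0)$ and $(\frac12,\infty)$. It carries a circle action and the involution $(x,t)\mapsto(x+\frac12,t^{-1})$. For $h\in\{3,4\}$, choose an invariant K\"ahler form for which the fibers of $Z\to\Sigma$ have area 10 and the exceptional curves have area $5-h$. Such a class is K\"ahler once the area of $\Sigma$ is large, and we average to get invariance. The normalized moment map has image $[-5,5]$, and its interior critical values are $\pm h$. Call the results $(Z',\mu')$ for $h=3$ and $(Z'',\mu'')$ for $h=4$.

The torus $T^6$ acts on $Z'\times Z''\times\C^4$. Map its six generators to $(1,1)$, $(1,-1)$, $\pm e_1$, $\pm e_2$ in $\Z^2$, and let $G$ be the kernel of the resulting homomorphism $T^6\to T^2$. Reduce by $G$ along the locus where, for some $\xi\in\R^2$,
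$$\mu'=\xi_1+\xi_2,\qquad\mu''=\xi_1-\xi_2,\qquad\mu_v=3+\langle v,\xi\rangle\quad(v=\pm e_1,\pm e_2).$$
Here the $\mu_v\geq0$ are the moment maps of the factors $\C$. These equations force $\xi\in\Delta$.

The stabilizer in $T^6$ of a point is a product of circle factors. The first two factors cannot both occur, since that would require $|\mu'|+|\mu''|\geq7$, while $|\mu'|+|\mu''|=2\max|\xi_i|\leq6$. Two of the last four cannot both occur, since the lines $\xi_i=\pm3$ do not cross in $\Delta$. So the corresponding vectors are part of a basis of $\Z^2$, and $G$ acts freely. The quotient is a compact K\"ahler 4-fold over $A$. Properties (1) and (2) hold by construction, and the involutions of $Z'$ and $Z''$ descend after permuting the factors $\C$.

It remains to identify the quotient with $X$. Over a small polydisc in $A$, the space being reduced is an open subset of a toric manifold. Its semistable locus depends only on the critical values of $\mu'$ and $\mu''$. So the complex structure of the quotient can be read off from a polyhedron. Near $x=(0,0)$ this polyhedron is
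$$\{(\xi,a_1,a_2):\ \xi\in\Delta,\ a_1\geq\max(0,-3-\xi_1-\xi_2),\ a_2\geq\max(0,-4-\xi_1+\xi_2)\}.$$
It is obtained from $\Delta\times\R_{\geq0}^2$ by two disjoint truncations of codimension two faces, which are the two blowups required near this point. The other points of $A$ are treated in the same way. The identifications respect the coordinates $(x,y)$, so they agree on overlaps.
\end{proof}

By Lemma \ref{l:kahler}(2),
$$\pi=(\Im x_1,\Im x_2,\xi):X\setminus D\to B=(\R/\Z)^2\times\operatorname{int}\Delta$$
is a Lagrangian torus fibration. Its fibers are $T^2$-invariant and lie over horizontal tori in $A$. So $\Omega$ is real on them, and $\pi$ is a special Lagrangian SYZ fibration.

Let $K=(\R/\Z)^2\times\{0\}$ and $N=\pi^{-1}(K)$. The map $(x,\arg y)$ identifies $N$ with $A\times T^2$. We regard $H^*(A)$ as a subring of $H^*(N)$, and write $[pt]\in H^4(A)$ for the point class.

\subsection{Discs of area at most 4}

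\begin{lemma}\label{l:small}
Let $b\in K$. Every class in $\pi_2(X,F_b)$ has integer area. For the complex structure of $X$, as $b$ varies in $K$:
\begin{enumerate}
\item Every non-constant stable disc has area at least $3$.
\item The stable discs of area $3$ form six families. Four families $\beta_v$ have index $2$ and boundary class $v=\pm e_1,\pm e_2$. Two families $\theta_\pm$ have index $0$ and boundary class $\pm(1,1)$, and lie over $x_1=0$ and $x_1=\frac12$ respectively.
\item The stable discs of area $4$ and negative index form four families of index $-2$, one over each point of $\{0,\frac12\}^2$. They are unions of a disc $\beta_v$ and a sphere $S_v$ of Chern number $-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $F_b$ in $A$ is a horizontal torus, and the relative $\pi_2$ of such a torus in $A$ vanishes. So holomorphic stable discs lie in fibers of $X\to A$, and the boundary of any disc is homotopic into a $T^2$-orbit.

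Let $M_x$ be the component of the fiber over $x$ whose polygon $\Delta_x$ contains $0$. Disc components lie in some $M_x$. By \cite{ChoOh}, their classes are non-negative combinations of basic classes, one for each edge of $\Delta_x$. The area of a basic class is the lattice distance from $0$ to its edge. This is 3 for the four edges parallel to the axes, 5 for an original diagonal edge, and 3 or 4 for a cut. The index is twice the intersection number with $D$. So it is 0 for the basic disc of a cut, and 2 for the others. A sphere which meets $N$ lies in some $M_x$ and is a sum of at least two basic classes, so its area is at least 6.

Modulo the classes $\beta_{e_1},\beta_{e_2}$, every class in $\pi_2(X,F_b)$ is spherical. The group $\pi_2(X)$ is generated by toric curves in $M$ and fibers of the exceptional divisors. Their areas are lattice lengths of edges, which are integers. This proves the integrality, (1) and (2).

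A stable disc as in (3) must consist of a disc of area 3 and a sphere of area 1 with negative Chern number. Such a sphere lies in $D$, so it is a toric curve over a segment of $\partial\Delta$. The curves over diagonal edges and the exceptional fibers have Chern number 1. An edge of $\Delta_x$ parallel to an axis gives a curve whose Chern number is minus the number of adjacent cuts. Its length is 4 with no adjacent cut, 2 or 3 with one, and 1 with two. The last case occurs for exactly one edge over each point of $\{0,\frac12\}^2$, and gives the sphere $S_v$. The only discs of area 3 which meet $S_v$ are those of class $\beta_v$.
\end{proof}

\subsection{The family as a single Lagrangian}

Write the reduced form on the $j$-th factor of $A$ as
$$\bigl(R_j(\Im x_j)\,d\Re x_j+dk_j\bigr)\wedge d\Im x_j.$$
Here $R_j$ is the average of its density over horizontal circles, and $k_j$ is a function on $\Sigma$. On $\hat X=X\times\Sigma^2$, with coordinates $b_j+is_j$ on the new factors, set
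$$\hat\omega=\omega-\sum_j\bigl(R_j(b_j)\,d\Re x_j+dk_j(x_j)\bigr)\wedge db_j+C\sum_jdb_j\wedge ds_j.$$
This form is closed and restricts to $\omega$ on each slice $X\times\{\mathrm{point}\}$. It vanishes on the 6-torus
$$\hat L=\{(p,b+is):\ p\in N,\ b=\Im x(p),\ s=0\}\cong N.$$
Given a path $J_t$ of $\omega$-tame structures, $\hat\omega$ tames every $J_t\oplus i$ once $C$ is large. A $(J_t\oplus i)$-holomorphic stable disc with boundary on $\hat L$ projects to a point of $\Sigma^2$. So these discs are exactly the $J_t$-holomorphic stable discs with boundary on fibers over $K$, with the same areas and Maslov indices.

We use Fukaya's construction of the $A_\infty$-algebra of a Lagrangian, which needs no hypothesis on Maslov indices \cite[\S\S8--13]{Fukaya}; see also \cite{Tu,Yuan} for the divisor axiom (F3). Give $\hat L$ its standard spin structure and a flat metric, and let $H=H^*(\hat L;\R)$. The path $J_t$ determines filtered $A_\infty$-structures $\m$ (for $J_0$) and $\m'$ (for $J_1$) on $H$, and an $A_\infty$-homomorphism $\f:(H,\m')\to(H,\m)$. The components $\m_{k,\beta},\m'_{k,\beta}$ have degree $2-k-\mu(\beta)$, and $\f_{k,\beta}$ has degree $1-k-\mu(\beta)$. They have the following properties.
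\begin{itemize}
\item[(F1)] Up to the usual sign, $\m_{2,0}=\m'_{2,0}$ is the cup product. Also $\f_{1,0}=\mathrm{id}$, and all other components with $\beta=0$ vanish.
\item[(F2)] A component of $\m$, $\m'$ or $\f$ in a class $\beta\neq0$ vanishes unless $\beta$ is a sum of classes of stable discs for $J_0$, for $J_1$, or for the $J_t$, respectively. If $\beta$ is not a sum of two or more such classes, $\m_{0,\beta}$ is Poincar\'e dual to the virtual cycle swept out by the boundaries of the discs of class $\beta$.
\item[(F3)] For $a\in H^1$ and $\beta\neq0$, we have $\m_{1,\beta}(a)=\langle a,\partial\beta\rangle\,\m_{0,\beta}$ and $\f_{1,\beta}(a)=\langle a,\partial\beta\rangle\,\f_{0,\beta}$, up to a universal sign.
\end{itemize}

Take $J_0$ to be the complex structure of $X$. Write $\m_k^{(e)}$ for the sum of the $\m_{k,\beta}$ over classes of area $e$, and similarly for $\m'$ and $\f$. By Lemma \ref{l:small}, only integers $e$ occur, and $\m^{(1)}=\m^{(2)}=0$.

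\begin{proposition}\label{prop:m0}
$(1)$ We have $\m_0^{(3)}\in H^0(A)\oplus H^2(A)$ and $\m_1^{(3)}=0$.

$(2)$ The degree $4$ part of $\m_0^{(4)}$ is $\pm4\,[pt]$.
\end{proposition}

\begin{proof}
Classes of area at most 4 do not split into two disc classes, so (F2) computes their $\m_{0,\beta}$. The involutions $\tau_i$ act on $N=A\times T^2$ by affine maps which are translations on $A$. They preserve the spin structure and fix $H^*(A)$. They also carry $\m_{0,\beta}$ to $\m_{0,\tau_i\beta}$. (Each $\tau_i$ reverses the orientation of $N$ and hence that of the moduli spaces, and these two signs cancel.)

(1) The class $\m_{0,\beta_v}$ has degree 0. The class $\m_{0,\theta_\pm}$ has degree 2 and is supported on a fiber of $x_1:N\to\Sigma$, so it lies in $H^2(A)$. The map $\tau_1\tau_2$ pairs off the six classes of area 3. Paired classes have opposite boundaries and equal $\m_{0,\beta}$. By (F3), $\m_1^{(3)}$ vanishes on $H^1$. The $A_\infty$-relation with two inputs in area 3, together with (F1), says that $\m_1^{(3)}$ is a derivation of the cup product. Since $H^1$ generates $H$, it is zero.

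(2) The $\tau_i$ permute the four families of Lemma \ref{l:small}(3) transitively. So it suffices to show that $\m_{0,\beta}=\pm[pt]$ for the class $\beta=\beta_{e_1}+S_{e_1}$, which lies over $x=(0,0)$.

Deform $M$ by moving the blown-up point $(y_1,y_2)=(0,\infty)$ to $(\epsilon,\infty)$. The four $(-1)$-curves persist, so $X$ deforms too. Trivialize the family so that $(x,y)$ is preserved near $N$. By Gromov compactness, all stable discs still have area at least 3 for small $\epsilon$. So the class $\beta$ does not split along the deformation, and its virtual cycle does not change in homology.

Both $\beta$ and $S_{e_1}$ have intersection number 1 with the exceptional divisors of $X$ over $L_{(1,1)}$ and $L_{(1,-1)}$. So a curve in either class lies over $x=(0,0)$, and its image in $\CP^1\times\CP^1$ contains $(0,0)$ and $(\epsilon,\infty)$. The function $y_1$ is constant on a sphere of class $S_{e_1}$, so there is no such sphere for $\epsilon\neq0$. By Gromov compactness and Lemma \ref{l:small}, all stable discs of class $\beta$ are therefore smooth.

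On such a disc, $y_1$ has one zero and no pole, and $y_2$ has one zero and one pole. Let $r_1,r_2$ be the radii of $N$ over $x=(0,0)$. Up to reparametrization, the discs are then exactly the proper transforms of
$$y_1=r_1z,\qquad y_2=r_2e^{i\theta}\,\frac{z(1-\bar sz)}{z-s},\qquad s=\epsilon/r_1,\quad\theta\in\R/2\pi\Z.$$
Their boundaries sweep out $\{(0,0)\}\times T^2\subset N$ exactly once.

These discs are regular. The index of the linearized operator is $6-2=4$; let $\delta$ be an element of its kernel. Each $\delta x_j$ is holomorphic with constant imaginary part on the boundary, hence constant. At the point where the disc meets the corresponding exceptional divisor, $x_j$ is a product of two vanishing local coordinates, so $dx_j=0$ there. Thus $\delta x_j=0$. After subtracting a reparametrization we may also assume $\delta y_1=0$. Then $\delta$ is a holomorphic multiple of the vector field $y_2\partial_{y_2}$, which does not vanish along the proper transform. The coefficient is imaginary on the boundary, hence constant. So the kernel has dimension 4, and $\m_{0,\beta}=\pm[pt]$.
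\end{proof}

\subsection{Proof of Theorem \ref{thm:allJ}}

We compare the first two nonzero orders of $\m_0$ and $\m_0'$. Arguments of this kind at the lowest order appear in \cite{STV}.

Suppose that, for some tame $J_1$, no fiber over $K$ bounds a stable disc of negative index and area at most 4. Join $J_0$ to $J_1$ by a path of tame structures. By (F2),
\begin{equation}\label{eq:vanish}
\m'_{k,\beta}=0\qquad\text{whenever }\mu(\beta)<0\text{ and }\omega(\beta)\leq4.
\end{equation}
The homomorphism equation with no inputs reads
$$\f_1(\m'_0)=\m_0+\m_1(\f_0)+\m_2(\f_0,\f_0)+\cdots.$$
The element $\f_0$ has odd degree and is divisible by $T$. In particular $\m_{2,0}(\f_0,\f_0)=0$. Using (F1) and $\m_1^{(3)}=0$, the right-hand side is $T^3\m_0^{(3)}+T^4\m_0^{(4)}$ modulo $T^5$. Since $\f_1=\mathrm{id}+T\f_1^{(1)}+\cdots$, we obtain
\begin{equation}\label{eq:key}
\m_0'^{(4)}=\m_0^{(4)}-\f_1^{(1)}\bigl(\m_0^{(3)}\bigr).
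\end{equation}

We claim that the last term has no component of degree 4. As $\m_0^{(3)}$ has degree at most 2, such a component can only come from maps $\f_{1,\beta}$ with $\omega(\beta)=1$ and $\mu(\beta)<0$. For these classes $\m_{2,\beta}=0$ by Lemma \ref{l:small}, and $\m'_{2,\beta}=0$ by \eqref{eq:vanish}. The homomorphism equation with two inputs in class $\beta$ then says that $\f_{1,\beta}$ is a derivation of the cup product. The loop $\partial\beta$ is null-homotopic in $A$, so by (F3) this derivation vanishes on $H^1(A)$. It therefore vanishes on the subring $H^*(A)$, which contains $\m_0^{(3)}$. This proves the claim.

By \eqref{eq:key} and Proposition \ref{prop:m0}, the degree 4 part of $\m_0'^{(4)}$ is $\pm4[pt]\neq0$. But it is a sum of terms $\m'_{0,\beta}$ with $\mu(\beta)=-2$ and $\omega(\beta)=4$. This contradicts \eqref{eq:vanish}, and proves the theorem for $n=4$.

For $n>4$, replace $X$ by $X\times\Sigma^{n-4}$, with the new factors fibered by horizontal circles. Replace $\hat L$ by its product with one horizontal torus $T^{n-4}$. For the product complex structure, all discs are constant in the new factors. So Lemma \ref{l:small} and Proposition \ref{prop:m0} are unchanged, and the same argument applies to any tame $J_1$ on the product. \qed

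\begin{thebibliography}{99}

\bibitem{AAK} M. Abouzaid, D. Auroux, L. Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES 123 (2016), 199--282.

\bibitem{Au07} D. Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem{Au09} D. Auroux, \emph{Special Lagrangian fibrations, wall-crossing, and mirror symmetry}, Surveys in Differential Geometry 13 (2009), 1--47.

\bibitem{Au23} D. Auroux, \emph{Holomorphic discs of negative Maslov index and extended deformations in mirror symmetry}, arXiv:2309.13010.

\bibitem{ChoOh} C.-H. Cho, Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006), 773--814.

\bibitem{Fukaya} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590.

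\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics 46, 2009.

\bibitem{FOOOtoric} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. 151 (2010), 23--174.

\bibitem{Groman} Y. Groman, \emph{Closed-string reconstruction of SYZ mirrors}, arXiv:2612.51089.

\bibitem{Gross} M. Gross, \emph{Mirror symmetry for $\PP^2$ and tropical geometry}, Adv. Math. 224 (2010), 169--245.

\bibitem{HLZ} H. Hong, Y.-S. Lin, J. Zhao, \emph{Bulk-deformed potentials for toric Fano surfaces, wall-crossing and period}, arXiv:1812.08845.

\bibitem{Jing} H. Jing, \emph{On SYZ mirrors of Hirzebruch surfaces}, arXiv:2504.01889.

\bibitem{Lazzarini} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011), 213--256.

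\bibitem{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloquium Publications 52, 2012.

\bibitem{STV} E. Shelukhin, D. Tonkonog, R. Vianna, \emph{Geometry of symplectic flux and Lagrangian torus fibrations}, arXiv:1804.02044.

\bibitem{Tu} J. Tu, \emph{On the reconstruction problem in mirror symmetry}, Adv. Math. 256 (2014), 449--478.

\bibitem{YY} Z. Yu, H. Yuan, \emph{Family Floer SYZ mirror algorithm for the Grassmannian $Gr(2,4)$}, arXiv:2607.03843.

\bibitem{Yuan} H. Yuan, \emph{Family Floer program and non-archimedean SYZ mirror construction}, arXiv:2003.06106.

\bibitem{Yuan2} H. Yuan, \emph{Non-archimedean analytic continuation of unobstructedness}, arXiv:2401.02577.

\end{thebibliography}

\end{document}
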